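\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{{\mathbb B}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\cic}{\mathcal{C}^\infty_{\mathrm{comp}}}
\newcommand{\intb}{\mathrm{int}\,\bz}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\newcommand{\spk}[1]{\langle#1\rangle}

\begin{document}

\title[The Growth of Imaginary Powers of Cone Operators]
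{The Growth of Imaginary Powers of Differential Operators\\ on Manifolds with Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Imaginary powers, manifolds with conical singularities, spectral multipliers}

\begin{abstract}
Let $A$ be a closed extension of an elliptic differential operator on a manifold of dimension $n+1$ with conical singularities. We show that a bound $e^{\theta|y|}(1+|y|)^m$ for $A^{iy}$ in $L_2$ carries over to the weighted Sobolev spaces $\calH^{s,\gamma}_p$ with the same angle $\theta$. The loss is $(1+|y|)^\sigma$, where $\sigma$ is the diameter of the set $\{0,\,\gamma-s,\,(n+1)(\frac12-\frac1p)\}$, times a logarithm if $\gamma=s$ and $p\ne2$. The range of weights is optimal.

For non-negative self-adjoint extensions we prove matching lower bounds in a range that includes all $L_p$-spaces and all $L_2$-Sobolev spaces on which the powers are bounded. For all parameters, $\sigma$ is the best possible order in a Mikhlin multiplier theorem.
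\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 1971 Seeley \cite{Seel} proved that the imaginary powers of an elliptic boundary value problem are bounded on $L_p$, with norms $O(e^{\theta|y|})$. Through the theorem of Dore and Venni \cite{DoVe}, such estimates became a basic tool for parabolic equations. The true rate of growth is of interest as well, since it governs the smoothness that a function $F$ must have for $F(A)$ to be bounded. For second order operators in divergence form on $\rz^d$, Sikora and Wright \cite{SiWr} showed that the weak type $(1,1)$ norm of $A^{iy}$ is of the exact order $|y|^{d/2}$. Sharp estimates of this kind are now known for various self-adjoint operators on unweighted spaces, see e.g.\ \cite{BHL}, \cite{BBC}, and the related results in \cite{KuUh}, \cite{CDLY}. Weighted multiplier theorems can be found in \cite{MWY} for power weights on the line and in \cite{DSY} for operators with Gaussian bounds.

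Here we ask for the rate of growth on a manifold with conical singularities. As usual, we work on the blown-up manifold $\bz$, whose boundary $X$ has dimension $n\ge1$, with operators that near $X$ have the form
\begin{equation}\label{fuchs}
 A=t^{-\mu}\sum_{j=0}^\mu a_j(t)(-t\partial_t)^j,\qquad
 a_j\in\mathcal C^\infty([0,1[,\mathrm{Diff}^{\mu-j}(X)),\quad\mu\ge1.
\end{equation}
They act in the weighted Sobolev spaces $\calH^{s,\gamma}_p=\calH^{s,\gamma}_p(\bz)$, $s,\gamma\in\rz$, $1<p<\infty$. The space $L_p$ of the conic measure is $\calH^{0,\gamma_p}_p$, where
$$\gamma_p=d\Big(\frac12-\frac1p\Big),\qquad d=n+1.$$

Coriasco, Schrohe and Seiler \cite{CSS} proved that
\begin{equation}\label{css}
 \|A^{iy}\|_{\calL(\calH^{0,\gamma}_p)}\le c_p\,e^{\theta|y|}
\end{equation}
for the minimal and the maximal extension, assuming ellipticity with respect to the sector $|\arg\lambda|\ge\theta$. Schrohe and Seiler \cite{ScSe1}, \cite{ScSe2} treated further extensions. Building on work of Gil, Krainer and Mendoza \cite{GKM}, they obtained a bounded $H_\infty$-calculus for parameter-elliptic extensions in $\calH^{s,\gamma}_p$, $s\ge0$. The ellipticity conditions are open in $\theta$, so these results do not reach the critical angle. For a positive self-adjoint operator they give $O(e^{\eps|y|})$ for each $\eps>0$.

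Let $A$ now be any closed extension in $L_2$ of an elliptic operator \eqref{fuchs} for which the negative axis is a ray of minimal growth. Its domain determines an interval $]\gamma_-,\gamma_+[$ around zero, see Definition \ref{weights}. We write $\spk{y}=(1+y^2)^{1/2}$ and
\begin{equation}\label{sigma}
 \delta=\gamma-s,\qquad \sigma=\max\{|\delta|,\ |\gamma_p|,\ |\delta-\gamma_p|\}.
\end{equation}
For all $s\in\rz$, $1<p<\infty$ and $\gamma_-<\gamma<\gamma_+$ we prove the following.
\begin{itemize}
\item[i)] If $\|A^{iy}\|_{\calL(L_2)}\le C e^{\theta|y|}\spk{y}^m$ with $\theta,m\ge0$, then
$$\|A^{iy}\|_{\calL(\calH^{s,\gamma}_p)}\le C'e^{\theta|y|}\spk{y}^{m+\sigma}.$$
For $\delta=0$ there is an extra factor $\log^{|1/2-1/p|}(1+\spk{y})$ (Theorem \ref{main}). No other weights are possible (Proposition \ref{range}).
\item[ii)] If $A$ is self-adjoint and non-negative, the norm is of the exact order $\spk{y}^{\sigma}$ when $p=2$ and when $0<\delta/\gamma_p\le1$ (Theorem \ref{lower}).
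\item[iii)] For non-negative self-adjoint extensions of the Laplacian of a conic metric, the exact order is $\spk{y}^\sigma$ whenever $\delta\gamma_p>0$ (Theorem \ref{laplace}).
\item[iv)] In the situation of ii), the Mikhlin multiplier theorem holds in $\calH^{s,\gamma}_p$ with any order of smoothness larger than $\sigma$. For no choice of $s$, $\gamma$, $p$ with $|\gamma|<d/2$ can $\sigma$ be lowered (Theorems \ref{mikhlin} and \ref{sphere}).
\end{itemize}
In i) the angle may be the critical one. The operator need not be symmetric, the domain need not be dilation invariant, and there is no condition on the conormal symbol. The upper bound for self-adjoint operators on unweighted $L_p$ belongs to the circle of results quoted in the first paragraph. What we add to those is the dependence on $s$ and $\gamma$, the treatment of non-self-adjoint operators at the critical angle, and the lower bounds on cones.

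In view of ii) and iii) one might expect the order to be $\spk{y}^{\max\{|\delta|,|\gamma_p|\}}$ for every non-negative self-adjoint extension and all parameters. Theorem \ref{sphere} disproves this, even for the Laplacian. Some questions remain open. We do not know whether the logarithm at $\delta=0$ is needed. For $\delta\gamma_p<0$ we locate the worst exponent for imaginary powers only between $\sigma-\frac12$ and $\sigma$. For $\delta/\gamma_p>1$ we prove the matching lower bound only for Laplacians.

The proof of i) does not use a pseudodifferential calculus. We show that, at frequency $1/r$, the operator $A^{iy}$ essentially propagates over distances at most $\spk{y}r$. This follows from the locality of the integer powers of $A$ and the Phragm\'en--Lindel\"of theorem, whose use for off-diagonal estimates we take from Coulhon and Sikora \cite{CoSi}. We then follow Stein's square function method \cite{Stei}. The number $\sigma$ is the cost of changing the aperture of a weighted conical square function. For the unweighted change of aperture see Auscher \cite{Ausc}, and for the control of oscillating multipliers by tangential maximal functions see Beltran and Bennett \cite{BeBe}.

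Sections \ref{abstract} and \ref{cone} fix the setting, and Section \ref{resolvent} contains two estimates for the resolvent. The upper bound is proved in Section \ref{powers} and the general lower bounds in Section \ref{selfadjoint}. Laplacians and multipliers are the subject of Sections \ref{example} and \ref{application}. Notation and the facts we need about function spaces are collected in Section \ref{notation}.

\section{Complex powers of operators in a Hilbert space}\label{abstract}
Let $A$ be a closed, densely defined operator with compact resolvent in a Hilbert space. Our first assumption is
\begin{itemize}
\item[(A1)] $A$ has no spectrum in $]-\infty,0[$, and $\|\lambda(\lambda+A)^{-1}\|$ is bounded for $\lambda\ge1$.
\end{itemize}
Let $E_0$ be the Riesz projection for the point $0$, so $E_0=0$ if $A$ is invertible. The part of $A$ in $\ker E_0$ is invertible and sectorial. As in \cite{CSS}, $A^z$ denotes its complex powers, extended by zero on the range of $E_0$. For $\re z<0$ and small $0<\eps_0\le1$,
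\begin{equation}\label{dunford}
 A^z=-\frac1{2\pi i}\int_{|\lambda|=\eps_0}\lambda^z(\lambda-A)^{-1}\,d\lambda
 -\frac{\sin\pi z}{\pi}\int_{\eps_0}^\infty\lambda^z(\lambda+A)^{-1}\,d\lambda,
\end{equation}
where $\arg\lambda$ runs from $-\pi$ to $\pi$ on the circle. If $u\in\calD(A^k)$, then $A^zu$ is holomorphic for $\re z<k$. The second assumption is
\begin{itemize}
\item[(A2)] $\|A^{iy}\|\le N(y):=Ce^{\theta|y|}\spk{y}^m$ for all $y\in\rz$, with constants $\theta,m\ge0$.
\end{itemize}
Both conditions pass to the adjoint.

\begin{remark}
A non-negative self-adjoint operator satisfies {\rm(A1)} and {\rm(A2)} with $\theta=m=0$. If $A$ is m-accretive with numerical range in the closed sector $|\arg\lambda|\le\theta\le\pi/2$, they hold with this $\theta$ and $m=0$, by \cite{CrDe}. The case $p=2$ of \eqref{css} also has the form {\rm(A2)}, after conjugation by $t^\gamma$.
\end{remark}

For $\mu>0$, $r>0$ and $k\in\nz$ put $R_r=(1+r^\mu A)^{-1}$ and $\psi_k(\lambda)=\lambda^k(1+\lambda)^{-2k}$. Then $\psi_k(r^\mu A)=(R_r-R_r^2)^k$. More generally, $(r^\mu A)^jR_r^{2k}$ is a polynomial in $R_r$ for $0\le j\le2k$. With a constant $c_k>0$ we have the reproducing formula
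\begin{equation}\label{calderon}
 u=c_k\int_0^\infty\psi_k(r^\mu A)^3u\,\frac{dr}r,\qquad u\in\calD(A)\cap\ker E_0.
\end{equation}

\section{Cone differential operators}\label{cone}
Let $\bz$ be compact and connected. We extend the collar variable to a boundary defining function $t$ with values in $[0,1]$. The space $L_2=\calH^{0,0}_2$ refers to a measure $dm$ which is $t^n$ times a smooth positive density on $\bz$. Operators act on sections of a Hermitian vector bundle, which we suppress from the notation.

An operator \eqref{fuchs} is called \emph{elliptic} if its principal symbol is invertible over $\intb$ and the principal symbol of $t^\mu A$, as a function of the covariables of $t\partial_t$ and of $X$, remains invertible at $t=0$. Powers and formal adjoints of elliptic operators are elliptic. We use the following standard facts, see \cite{Lesc}, \cite[Section 3]{GKM}, \cite[Section 3]{ScSe2}.

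\begin{proposition}\label{known}
Let $P$ be an elliptic cone differential operator of order $\nu$.
\begin{itemize}
\item[a)] Its minimal and maximal domains in $L_2$ satisfy $\calD_{\max}(P)=\calD_{\min}(P)\oplus\calE$. Here $\calD_{\min}(P)\subset\calH^{\nu,\nu-\eps}_2$ for every $\eps>0$. The space $\calE$ has finite dimension and consists of finite sums of functions $\omega(t)\,c\;t^{-q}\log^lt$ with a cut-off function $\omega$, $c\in\mathcal C^\infty(X)$ and $\re q<d/2$.
\item[b)] For each $a\in\rz$ outside a discrete set there is an $r_0>0$ such that $\|t^{-a}v\|_2\lesssim\|t^{\nu-a}Pv\|_2$ for all $v\in\calH^{\nu,a}_2$ supported in $\{t\le3r_0\}$.
\end{itemize}
\end{proposition}
Part b) holds when the conormal symbol is invertible on the line $\re z=\frac d2-a$. Indeed, the Mellin transform then inverts $t^\nu P$ with its coefficients frozen at $t=0$, and freezing changes the coefficients by $O(t)$.

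From now on, $A$ is an elliptic operator of order $\mu$ with a domain between $\calD_{\min}(A)$ and $\calD_{\max}(A)$, and it satisfies (A1) in $L_2$. By a), its resolvent is compact.

\begin{definition}\label{weights}
We put
$$\gamma_+=\gamma_+(A)=\sup\{a\mid\calD(A^k)\subset\calH^{0,a}_2\text{ for some }k\in\nz\},\qquad\gamma_-=-\gamma_+(A^*).$$
\end{definition}
By a), $\gamma_-<0<\gamma_+$.

Fix a conic metric and a connection $\nabla$. Distances and balls $B(x,r)$ refer to the space $\bz/X$, in which \emph{all} of $X$ is collapsed to one point. This matters because the domain of $A$ may couple different components of $X$. The diameter is finite, $m(B(x,r))\asymp r^d$ for $r\le1$, and $t$ is comparable to the distance from the tip. After multiplying the distance by a constant, $|t(x)-t(x')|\le\dist(x,x')$. We abbreviate
$$\|u\|_{k,r,U}=\|u\|_{L_2(U)}+\|(r^\mu A)^ku\|_{L_2(U)}.$$
On the balls $B(x,r/2)$ with $r\le t(x)$, the operator $r^\mu A$, rescaled to unit size, is uniformly elliptic with uniformly smooth coefficients. Interior elliptic estimates therefore give
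\begin{equation}\label{ell}
 \sum_{j\le\mu k}r^j\|\nabla^ju\|_{L_2(B(x,r/4))}\lesssim\|u\|_{k,r,B(x,r/2)},\qquad0<r\le t(x).
\end{equation}
By a covering argument, one may replace the ball on the left by any set $U\subset\{t\ge r\}$ and the ball on the right by the $r$-neighborhood of $U$. It also follows that multiplication by a smooth function which is constant near $X$ preserves every $\calD(A^k)$.

For a set $V\ne\emptyset$ and $0<r\le1$ there is a smooth function $\phi=\phi_{V,r}$, constant on $\{t\le r\}$, with
\begin{equation}\label{phi}
 |\phi-\dist(\cdot,V)|\lesssim r,\qquad|\nabla^j\phi|\lesssim r^{1-j},\quad j\ge1.
\end{equation}
To obtain it, take a partition of unity $\{\eta_i\}$ at scale $r$ with one member equal to $1$ on $\{t\le r\}$, choose $x_i\in\mathrm{supp}\,\eta_i$, and put $\phi=\sum\dist(x_i,V)\eta_i$.

\section{The resolvent of cone differential operators}\label{resolvent}
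The first estimate is obtained by Davies' method of exponential weights \cite{Davi}.

\begin{lemma}\label{decay}
There is a $c>0$ such that, for every polynomial $P$, all measurable sets $U,V$, and $0<r\le1$,
$$\|1_UP(R_r)1_V\|_{\calL(L_2)}\lesssim e^{-c\,\dist(U,V)/r}.$$
\end{lemma}
\begin{proof}
Let $\phi=\phi_{V,r}$ and $0<c\le1$. The operator $A_\phi=e^{c\phi/r}Ae^{-c\phi/r}$ has the same domain as $A$ and equals $A$ on $\{t\le r\}$. On $\{t\ge r\}$, \eqref{phi} gives
$$|r^\mu(A_\phi-A)u|\lesssim c\sum_{j<\mu}r^j|\nabla^ju|.$$
By \eqref{ell} and (A1), $\|r^\mu(A_\phi-A)R_r\|\le\frac12$ if $c$ is small. Hence $e^{c\phi/r}R_re^{-c\phi/r}=(1+r^\mu A_\phi)^{-1}$ is bounded uniformly in $r$ and $V$, and so is $e^{c\phi/r}P(R_r)e^{-c\phi/r}$. Now use the first estimate in \eqref{phi}.
\end{proof}

The second estimate is a scale invariant form of the inclusion that defines $\gamma_+$.

\begin{lemma}\label{pointwise}
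Let $0<a<\gamma_+$ and $L\in\nz$, and let $k$ be sufficiently large. For $u\in\calD(A^k)$, $0<r\le1$, $x\in\intb$ and $\rho=\min\{r,t(x)\}$,
$$\sum_{j\le L}\rho^j|\nabla^ju(x)|\lesssim\rho^{-d/2}(\rho/r)^a\,\|u\|_{k,r,B(x,Cr)}.$$
In particular, $(1+A)^{-k}:L_2\to\calH^{s,\gamma}_p$ is bounded if $\gamma<\gamma_+$ and $k$ is large.
\end{lemma}
\begin{proof}
Fix $a<a'<\gamma_+$. Take $k$ so large that $\calD(A^k)\subset\calH^{0,a'}_2$ and $\mu k>\max\{a',L+d/2\}$. By \eqref{ell} and Sobolev's inequality, the left-hand side is at most $C\rho^{-d/2}\|u\|_{k,\rho,B(x,\rho/2)}$. This settles the case $t(x)\ge r$. For $t(x)<r$ it remains to show that
\begin{equation}\label{hardy}
 \|t^{-a}u\|_{L_2(t\le2r)}\lesssim r^{-a}\|u\|_{k,r,\{t\le4r\}}.
\end{equation}
Increasing $a$ slightly, we may assume that Proposition \ref{known}.b) applies to $P=A^k$. By \eqref{ell}, $u\in\calH^{\mu k,a}_2$. For $r\le r_0$ we apply b) to $\omega(t/r)u$, where $\omega=1$ on $[0,2]$ and $\omega=0$ on $[3,\infty[$. The term $t^{\mu k-a}\omega(t/r)A^ku$ is bounded by the right-hand side of \eqref{hardy}, since $\mu k>a$. So is the commutator term, which is supported in $\{2r\le t\le3r\}$, by \eqref{ell}. The case $r>r_0$ follows from the case $r=r_0$.

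For the last statement take $r=1$, $a>\gamma$ and $L\ge s$.
\end{proof}

Both lemmas also hold for $A^*$, with $-\gamma_-$ in place of $\gamma_+$.

\section{Imaginary powers of cone differential operators}\label{powers}
For $T\in\calL(L_2)$ let $\|T\|_{s,\gamma,p}$ be the norm in $\calL(\calH^{s,\gamma}_p)$ of its restriction to $\cic(\intb)$. If this is finite, the continuous extension agrees with $T$ on $L_2\cap\calH^{s,\gamma}_p$. If $A$ has a realization in $\calH^{s,\gamma}_p$ whose resolvent is consistent with that in $L_2$, then by \eqref{dunford} the extensions of the $A^{iy}$ are its imaginary powers. With $\sigma$ from \eqref{sigma} and $\alpha\ge1$ we put
$$\Phi(\alpha)=\begin{cases}\alpha^\sigma&\text{if }\gamma\ne s,\\ \alpha^\sigma\log^{|1/2-1/p|}(1+\alpha)&\text{if }\gamma=s.\end{cases}$$

\begin{theorem}\label{main}
Let $A$ be a closed extension of an elliptic cone differential operator, satisfying {\rm(A1)} and {\rm(A2)} in $L_2$. Let $s\in\rz$, $1<p<\infty$ and $\gamma_-<\gamma<\gamma_+$. Then
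$$\|A^{iy}\|_{s,\gamma,p}\lesssim e^{\theta|y|}\spk{y}^m\,\Phi(\spk{y}),\qquad y\in\rz.$$
\end{theorem}

The proof has three parts. Proposition \ref{propagation} localizes $A^{iy}$ at each frequency, in the $L_2$ sense. Proposition \ref{square} compares the norm of $\calH^{s,\gamma}_p$ with a square function. It does not involve $y$, and it is the source of the restriction on $\gamma$. Proposition \ref{extrapolation} combines the two by means of a maximal inequality, which produces $\Phi$.

\begin{proposition}\label{propagation}
Assume {\rm(A1)} and {\rm(A2)}, and let $k\in\nz$. For all measurable $U,V$, $0<r\le1$ and $y\in\rz$,
$$\|1_UA^{iy}\psi_k(r^\mu A)1_V\|_{\calL(L_2)}\lesssim N(y)\Big(1+\frac{\dist(U,V)}{\spk{y}r}\Big)^{-\mu k}.$$
\end{proposition}
\begin{proof}
Let $u\in\calD(A^{k+1})$ and $v$ be unit vectors in $L_2$ that vanish outside two sets at distance $\varrho>0$. We first show that $G(z)=\skp{A^zu}{v}$ satisfies
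\begin{equation}\label{pl}
 |G(k+iy)|\lesssim N(y)\,(\spk{y}/\varrho)^{\mu k}.
\end{equation}
By Lemma \ref{decay},
$$|\skp{(\lambda+A)^{-1}u}{v}|\lesssim\lambda^{-1}e^{-c\varrho\lambda^{1/\mu}},\qquad\lambda\ge\eps_0.$$
Thus \eqref{dunford} extends $G$ to an entire function, which coincides with $\skp{A^zu}{v}$ for $\re z<k+1$. The same formula shows that $\log|G(z)|\le C_\varrho(1+|z|)\log(2+|z|)$ for $\re z\ge0$. For real $z>0$ it gives
$$|G(z)|\lesssim1+|\sin\pi z|\,\Gamma(\mu z)(c\varrho)^{-\mu z}\lesssim\big(K(1+z)/\varrho\big)^{\mu z}$$
with a constant $K$ independent of $u$, $v$ and $\varrho$. In the closed first quadrant consider
$$g(z)=G(z)\,\big(K(1+z)/\varrho\big)^{-\mu z}\,e^{i(\theta+\mu\pi/2)z}\,(1+z)^{-m}.$$
We have $|g|\lesssim1$ on the real half-axis. The same holds on the imaginary half-axis, by (A2) and because $|(1+iy)^{-i\mu y}|\le e^{\mu\pi y/2}$. Since $g$ has order less than $2$, the Phragm\'en--Lindel\"of theorem yields $|g|\lesssim1$ in the quadrant. For $z=k+iy$, $y\ge0$, this means
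$$|G(z)|\lesssim(\spk{y}/\varrho)^{\mu k}\spk{y}^m\exp\Big(\theta y+\mu y\big(\tfrac\pi2-\arg(1+z)\big)\Big).$$
As $y(\frac\pi2-\arg(1+z))\le k+1$, we obtain \eqref{pl} for $y\ge0$. The case $y\le0$ is symmetric.

Now let $\varrho=\dist(U,V)$. We may assume $\varrho\ge C_0\spk{y}r$ with a large constant $C_0$, since otherwise (A2) suffices. Composing $\phi_{V,r}/\varrho$ with a fixed cut-off function, we get a function $\eta$ that is constant on $\{t\le r\}$, satisfies $|\nabla^j\eta|\lesssim r^{-j}$, equals $1$ where $\dist(\cdot,V)\le\varrho/8$, and vanishes where $\dist(\cdot,V)\ge3\varrho/4$. For $\|f\|_2=1$ put $w=R_r^{2k}1_Vf$. Then $\eta w\in\calD(A^{2k})$ and
$$A^{iy}\psi_k(r^\mu A)1_Vf=r^{\mu k}A^{k+iy}(\eta w)+A^{iy}(r^\mu A)^k\big((1-\eta)w\big).$$
By \eqref{pl}, the norm of the first term in $L_2(U)$ is $\lesssim N(y)(\spk{y}r/\varrho)^{\mu k}$. By \eqref{ell} and Lemma \ref{decay},
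$$\|(r^\mu A)^k((1-\eta)w)\|_2\lesssim\|w\|_{k,r,\{\dist(\cdot,V)\ge\varrho/16\}}\lesssim e^{-c\varrho/(16r)},$$
and (A2) takes care of the second term.
\end{proof}

For a family $F=(F_r)_{0<r\le1}$ in $L_2$ and $s,b\in\rz$ we define
$$S_{s,b}F(x)=\Big(\int_0^1r^{-2s-d}\,(t(x)+r)^{2b}\,\|F_r\|^2_{L_2(B(x,r))}\,\frac{dr}r\Big)^{1/2}.$$
In the rest of this section $b=\gamma_p-\delta$. Passing from $(s,\gamma,p)$ to $(-s,-\gamma,p')$ replaces $b$ by $-b$ and does not change $\Phi$.

\begin{proposition}\label{square}
Let $\gamma>\gamma_-$ and let $k$ be sufficiently large. For $u\in\cic(\intb)$ and $F_r=\psi_k(r^\mu A)u$ we have $\|S_{s,b}F\|_p\lesssim\|u\|_{\calH^{s,\gamma}_p}$.
\end{proposition}
\begin{proof}
Fix $a$ with $\max\{0,-\gamma\}<a<-\gamma_-$, and a multiple $L$ of $\mu$ with $L\ge|s|+d+1$. We use the wavelet expansion $u=\sum c_Qa_Q$ described in Section \ref{notation}. The function $a_Q$ is supported in a set $Q^*\supset Q$ of size $\ell_Q$ on which $t\asymp t_Q\ge\ell_Q$. Put
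$$f_Q=|c_Q|\,\ell_Q^{-s}\,t_Q^{b},\qquad f_i=\sum_{\ell_Q=2^{-i}}f_Q1_Q,\qquad f=\Big(\sum_if_i^2\Big)^{1/2}.$$
By \eqref{wavelet}, $\|f\|_p\lesssim\|u\|_{\calH^{s,\gamma}_p}$.

Let $\varrho=\dist(x,Q^*)$ and $\rho=\min\{r,t_Q\}$. We claim that
\begin{equation}\label{atom}
 \|\psi_k(r^\mu A)a_Q\|_{L_2(B(x,r))}\lesssim e^{-c\varrho/r}
 \begin{cases}\ell_Q^{d/2}(r/\ell_Q)^L&\text{if }r\le\ell_Q,\\
 \ell_Q^{d}(\ell_Q/\rho)^L\rho^{-d/2}(\rho/r)^a&\text{if }r\ge\ell_Q.\end{cases}
\end{equation}
In the first case, let $(r^\mu A)^{L/\mu}$ act on $a_Q$ and apply Lemma \ref{decay} to the remaining factor. In the second case, pair $a_Q$ with $h=\psi_k(r^\mu A^*)h_0$, where $h_0$ is a unit vector supported in $B(x,r)$. Then use \eqref{moments}, and estimate $h$ on $Q^*$ by Lemmas \ref{pointwise} and \ref{decay} for $A^*$.

We have to estimate the norm in $L_p(dm;L_2(dr/r))$ of $\sum_QI_Q$, where
$$I_Q(x,r)=r^{-s-d/2}(t(x)+r)^b\,|c_Q|\,\|\psi_k(r^\mu A)a_Q\|_{L_2(B(x,r))}.$$
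First consider the terms with $r\le t_Q$. For these, $(t(x)+r)^b\lesssim t_Q^b(1+\varrho/r)^{|b|}$. With $R=\max\{r,\ell_Q\}$ and a smaller $c$, \eqref{atom} gives
$$I_Q\lesssim f_Q\,\min\{r/\ell_Q,\ell_Q/r\}\,(\ell_Q/R)^d\,e^{-c\varrho/R}.$$
The sum of these terms over $\ell_Q=2^{-i}$ is therefore $\lesssim\min\{2^ir,(2^ir)^{-1}\}\calM f_i(x)$, where $\calM$ is the Hardy--Littlewood maximal operator. By Schur's test, the norm in $L_2(dr/r)$ of the sum over $i$ is $\lesssim(\sum(\calM f_i)^2)^{1/2}$. By \eqref{fs} this has $L_p$-norm $\lesssim\|f\|_p$.

For the terms with $r>t_Q$ we have $\varrho\ge t(x)-Cr$ and $(t(x)+r)^b\lesssim r^b(1+t(x)/r)^{|b|}$. Since $\frac d2+s-b=\gamma+\frac dp$, we obtain from \eqref{atom}
$$I_Q\lesssim f_Q\,(\ell_Q/t_Q)^{d+1}\,(t_Q/r)^{a+\gamma+d/p}\,e^{-ct(x)/r}.$$
Let $\beta_j$ be the $L_p$-norm of $f$ over the union of the cubes with $t_Q=2^{-j}$. Then $\sum\beta_j^p\lesssim\|f\|_p^p$, and H\"older's inequality gives
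$$\sum_{t_Q=2^{-j}}f_Q(\ell_Q/t_Q)^{d+1}\lesssim2^{jd/p}\beta_j.$$
For $2^{-l-1}<r\le2^{-l}$ the terms in question thus add up to at most
$$C\,2^{ld/p}e^{-c2^lt(x)}\,\tilde\beta_l,\qquad\tilde\beta_l=\sum_{j\ge l}2^{(l-j)(a+\gamma)}\beta_j.$$
As $a+\gamma>0$, Young's inequality shows $\|\tilde\beta\|_{\ell_p}\lesssim\|\beta\|_{\ell_p}$. We bound the norm in $L_2(dr/r)$ by the sum over $l$. The $L_p$-norm of this sum over $\{2^{-j-1}<t\le2^{-j}\}$ is
$$\lesssim\sum_l2^{(l-j)d/p}e^{-c2^{l-j-1}}\tilde\beta_l.$$
A second application of Young's inequality finishes the proof.
\end{proof}

For $\alpha\ge1$ and $w\ge0$ let
$$M_\alpha w(x)=\sup\Big\{\Big(\frac{t(x')+r}{t(x)+r}\Big)^{2b}r^{-d}\int_{B(x',r)}w\,dm\ \Big|\ 0<r\le1,\ \dist(x,x')\le\alpha r\Big\}.$$

\begin{lemma}\label{maximal}
Let $p\ge2$ and $\frac1q=1-\frac2p$. Then $\|M_\alpha w\|_q\lesssim\Phi(\alpha)^2\|w\|_q$.
\end{lemma}
\begin{proof}
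The quotient in the definition lies between $(1+\alpha)^{-1}$ and $1+\alpha$. This proves the case $p=2$, in which $q=\infty$ and $\sigma=|b|$. Let $p>2$, and note that $d/q=2\gamma_p$.

Denote by $M^0_\alpha$ the operator without the quotient. By Vitali's lemma, the set $\{M^0_\alpha w>\lambda\}$ is covered by the $C\alpha$-fold dilates of disjoint balls $B(x',r)$ with $r^{-d}\int_{B(x',r)}w>\lambda$. These balls lie in $\{\calM w>c\lambda\}$. Hence $m\{M^0_\alpha w>\lambda\}\lesssim\alpha^dm\{\calM w>c\lambda\}$, and $\|M^0_\alpha w\|_q\lesssim\alpha^{2\gamma_p}\|w\|_q$. For $b\le0$ this suffices, since then $\sigma=\gamma_p+|b|$.

For $b>0$ we have $\sigma=\max\{\gamma_p,b\}$. The pairs $(x',r)$ with $R:=t(x')+r\le4(t(x)+r)$ are controlled by $M^0_\alpha$. For the other pairs, $R\le t(x)+r+\alpha r$ implies $r\ge R/(2\alpha)$. Moreover, $t(x)<R/4$ and $B(x',r)\subset\{R/2\le t\le R\}$. Suppose that $2^{-j}<R\le2^{1-j}$, and let $w_j$ be the $L_q$-norm of $w$ over $\{2^{-j-1}\le t\le2^{1-j}\}$. By H\"older's inequality, the contribution of such a pair is
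$$\lesssim1_{\{t\le2^{-j}\}}(x)\,\big(2^jt(x)+\alpha^{-1}\big)^{-2b}\,(2^j\alpha)^{d/q}\,w_j.$$
Replacing the supremum over $j$ by the $\ell_q$-norm and integrating, we get the bound
$$\sum_jw_j^q\cdot\alpha^d\int_0^1(\tau+\alpha^{-1})^{-2bq}\,\tau^{d-1}\,d\tau$$
for the $q$-th power of the norm. The second factor is $\lesssim\alpha^{\max\{d,2bq\}}=\alpha^{2\sigma q}$, except that a factor $\log(1+\alpha)$ appears if $2bq=d$, that is, if $\gamma=s$. Since $\frac1{2q}=\frac12-\frac1p$, the lemma follows.
\end{proof}

\begin{proposition}\label{extrapolation}
Let $\gamma_-<\gamma<\gamma_+$, and let $k$ and $M$ be sufficiently large. Suppose that $T\in\calL(L_2)$ commutes with the resolvent of $A$, that $TE_0=0$, and that $\|T\|\le N$ and
$$\|1_UT\psi_k(r^\mu A)1_V\|\le N\Big(1+\frac{\dist(U,V)}{\alpha r}\Big)^{-M}$$
for some $\alpha\ge1$, all $U,V$, and $0<r\le1$. Then $\|T\|_{s,\gamma,p}\lesssim N\Phi(\alpha)$, with a constant independent of $T$, $N$ and $\alpha$.
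\end{proposition}
\begin{proof}
The hypotheses pass to adjoints, so we may assume $p\ge2$. Let $u,v\in\cic(\intb)$ have norm one in $\calH^{s,\gamma}_p$ and $\calH^{-s,-\gamma}_{p'}$, respectively. Put $T_r=T\psi_k(r^\mu A)$, $F_r=\psi_k(r^\mu A)u$ and $G_r=\psi_k(r^\mu A^*)v$. By \eqref{calderon},
$$\skp{Tu}{v}=c_k\int_0^\infty\skp{T_rF_r}{G_r}\,\frac{dr}r.$$
For $r\ge1$, the operator $\psi_k(r^\mu A)(1+A)^k$ has norm $O(r^{-\mu k})$ on $\ker E_0$. This part of the integral is therefore
$$\lesssim N\|(1+A)^{-k}u\|_2\,\|(1+A^*)^{-k}v\|_2\lesssim N,$$
by the dual form of the last statement of Lemma \ref{pointwise}. By Fubini's theorem and the Cauchy--Schwarz inequality, the part with $r\le1$ is $\lesssim\int S_{s,b}H\cdot S_{-s,-b}G\,dm$, where $H_r=T_rF_r$. In view of Proposition \ref{square} for $A$ and for $A^*$, it remains to prove
\begin{equation}\label{aperture}
 \|S_{s,b}H\|_p\lesssim N\Phi(\alpha)\|S_{s,b}F\|_p.
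\end{equation}

For fixed $r$, partition $\intb$ into the cells $U_i$ of a maximal $\alpha r$-separated set. At most $C2^{jd}$ cells lie within distance $2^j\alpha r$ of a given one. For $M>d$ the Cauchy--Schwarz inequality thus gives
$$\|1_{U_i}H_r\|_2^2\lesssim N^2\sum_l\Big(1+\frac{\dist(U_i,U_l)}{\alpha r}\Big)^{-M}\|1_{U_l}F_r\|_2^2.$$
Consequently, for any function $W\ge0$,
\begin{equation}\label{weighted}
 \int|H_r|^2W\,dm\lesssim N^2\sum_{j\ge0}2^{-j(M-d)}\int|F_r(x')|^2\sup_{B(x',C2^j\alpha r)}W\ dm(x').
\end{equation}
For $w\ge0$ put $W_r[w](x')=r^{-d}\int_{B(x',r)}(t+r)^{2b}w\,dm$, so that
$$\int(S_{s,b}H)^2w\,dm=\int_0^1r^{-2s}\int|H_r|^2\,W_r[w]\,dm\,\frac{dr}r.$$
If $R\ge1$, $x''\in B(x',Rr)$ and $x\in B(x',r)$, then $W_r[w](x'')\lesssim(t(x)+r)^{2b}M_{2R}w(x)$. Averaging over $x$ gives
$$\sup_{B(x',Rr)}W_r[w]\lesssim W_r[M_{2R}w](x').$$
Together with \eqref{weighted} this shows
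$$\int(S_{s,b}H)^2w\,dm\lesssim N^2\sum_{j\ge0}2^{-j(M-d)}\int(S_{s,b}F)^2\,M_{2C2^j\alpha}w\,dm.$$
Apply H\"older's inequality and Lemma \ref{maximal}, and take the supremum over $\|w\|_q=1$. The series converges for $M>d+2\sigma+1$, and \eqref{aperture} follows.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{propagation} and \ref{extrapolation} with $T=A^{iy}$, $\alpha=\spk{y}$ and $M=\mu k$. The interval of weights cannot be enlarged, not even by its end points:

\begin{proposition}\label{range}
Assume {\rm(A1)} and {\rm(A2)}. If $\|A^{iy}\|_{s,\gamma,p}$ is bounded for $|y|\le1$, then $\gamma_-<\gamma<\gamma_+$.
\end{proposition}
\begin{proof}
By duality it suffices to show $\gamma<\gamma_+$. Take $k$ so large that $\calD_{\min}(A^k)\subset\calH^{s,\gamma}_p\cap\calH^{0,\gamma+1}_2$. By Proposition \ref{known}.a), the space $\mathcal V=\calD(A^k)\cap\calH^{s,\gamma}_p$ is the sum of $\calD_{\min}(A^k)$ and a finite-dimensional space of singular functions, all of whose exponents satisfy $\re q<\frac d2-\gamma$. Hence $\mathcal V$ is closed in $\calD(A^k)$ and contained in $\calH^{0,\gamma+\eps}_2$ for some $\eps>0$. We show that $\mathcal V=\calD(A^k)$.

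By the group law, $\|A^{iy}\|_{s,\gamma,p}$ grows at most exponentially. For $\tau>0$ the operator
$$T_\tau=(4\pi\tau)^{-1/2}\int e^{-y^2/4\tau}A^{iy}\,dy=e^{-\tau\log^2A}(1-E_0)$$
is therefore bounded in $\calH^{s,\gamma}_p$. It is also bounded from $L_2$ to $\calD(A^k)$. It thus maps $\cic(\intb)$, and by density all of $L_2$, into $\mathcal V$. Letting $\tau\to0$ we get $(1-E_0)\calD(A^k)\subset\mathcal V$. In particular $E_0\,\cic(\intb)\subset\mathcal V$, and this is the whole range of the finite rank operator $E_0$.
\end{proof}

\section{Self-adjoint extensions}\label{selfadjoint}
In this section $A$ is self-adjoint and non-negative, so that $\gamma_-=-\gamma_+$ and $\|A^{iy}\|_{s,\gamma,p}=\|A^{-iy}\|_{-s,-\gamma,p'}$.

\begin{theorem}\label{lower}
Let $s\in\rz$, $1<p<\infty$ and $|\gamma|<\gamma_+$. Then, for all $y\in\rz$,
$$\text{\rm a)}\ \ \|A^{iy}\|_{s,\gamma,p}\gtrsim\spk{y}^{|\gamma_p|},\qquad\qquad\text{\rm b)}\ \ \|A^{iy}\|_{s,\gamma,2}\gtrsim\spk{y}^{|\gamma-s|}.$$
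Consequently $\|A^{iy}\|_{s,\gamma,p}\asymp\spk{y}^\sigma$ if $p=2$ or if $0<\delta/\gamma_p\le1$.
\end{theorem}
The eigenfunctions of $A$ belong to $\calH^{s,\gamma}_p$ by Lemma \ref{pointwise}. So the norms are at least $1$, and only large $|y|$ need to be considered. Part a) is proved by transplantation, in the spirit of \cite{KST} and \cite{SiWr}.

\begin{lemma}\label{limit}
Let $A_0\ge0$ be an injective self-adjoint operator in a Hilbert space $H_0$, with core $\mathcal C$. Let $J_\eps:H_0\to L_2$ be uniformly bounded with $J_\eps\mathcal C\subset\calD(A)$. Suppose that, as $\eps\to0$, $\skp{J_\eps v}{J_\eps v'}\to\skp{v}{v'}$ for all $v,v'\in H_0$ and $\eps^\mu AJ_\eps v-J_\eps A_0v\to0$ for $v\in\mathcal C$. Then
$$|\skp{A^{iy}J_\eps v}{J_\eps v'}|\to|\skp{A_0^{iy}v}{v'}|,\qquad v,v'\in H_0.$$
\end{lemma}
\begin{proof}
The bounded Borel functions $F$ for which $F(\eps^\mu A)J_\eps-J_\eps F(A_0)\to0$ strongly form a uniformly closed algebra. It contains $(\lambda\pm i)^{-1}$, as one checks on the dense sets $(A_0\pm i)\mathcal C$. Hence it contains all continuous functions vanishing at infinity. In particular it contains $\chi$ and $\lambda^{iy}\chi$ for $\chi\in\cic(\rz_+)$. The ranges of the operators $\chi(A_0)$ span a dense subspace, so it contains $\lambda^{iy}$.
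\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}.a)]
By duality we may assume $p\le2$. Near an interior point choose coordinates centered at this point in which $dm$ is Lebesgue measure, and an orthonormal frame. The principal symbol $a(\xi)$ at the point is a positive definite matrix for $\xi\ne0$. Lemma \ref{limit} applies to $A_0=a(D)$ and $J_\eps v=\zeta\,\eps^{-d/2}v(\cdot/\eps)$, where $\zeta$ is a cut-off function at the origin. For Schwartz functions $v$ with spectrum in a fixed compact subset of $\rz^d\setminus\{0\}$ we have $\|J_\eps v\|_{\calH^{s,\gamma}_p}\lesssim\eps^{-s-\gamma_p}\|v\|_p$, and likewise for the dual space. Hence, for two such functions,
\begin{equation}\label{transplant}
 |\skp{a(D)^{iy}v}{v'}|\lesssim\|A^{iy}\|_{s,\gamma,p}\,\|v\|_p\,\|v'\|_{p'}.
\end{equation}

On some open set, the smallest eigenvalue $\lambda(\xi)$ of $a(\xi)$ has constant multiplicity. There it is smooth and has a smooth unit eigenvector $e(\xi)$. We claim that the Hessian of $f=\log\lambda$ is non-degenerate somewhere. Otherwise it has constant rank less than $d$ on an open subset, where the level sets of $\nabla f$ are pieces of affine subspaces of positive dimension \cite{HaNi}. Let $\xi+\tau\eta$, $\eta\ne0$, be a segment on which $\nabla f$ is constant. Euler's identity $(\xi+\tau\eta)\cdot\nabla f=\mu$ gives $\eta\cdot\nabla f=0$, so $\lambda$ is constant on the segment. Then the polynomial $\tau\mapsto\det(a(\xi+\tau\eta)-\lambda(\xi))$ vanishes identically. This is impossible, as its leading coefficient is $\det a(\eta)\ne0$.

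Let $\hat v=\chi e$, with $0\ne\chi\in\cic$ supported near a non-degenerate point, and let $v'=a(D)^{iy}v$. Then $\|v'\|_2=\|v\|_2$, and stationary phase gives $\|v'\|_\infty\lesssim|y|^{-d/2}$. Thus $\|v'\|_{p'}\lesssim|y|^{-|\gamma_p|}$, and \eqref{transplant} yields the assertion.
\end{proof}

For part b) we need the following observation.

\begin{remark}\label{convex}
Fix $p$, and let $\Omega$ be an open convex set of pairs $(s,\gamma)$ at each of which $\|A^{iy}\|_{s,\gamma,p}\lesssim\spk{y}^{s-\gamma}$. If the reverse estimate holds at one point $P_0\in\Omega$, then it holds at every $P\in\Omega$. Indeed, $P_0$ lies strictly between $P$ and some $P'\in\Omega$, and the claim follows by complex interpolation between $P$ and $P'$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{lower}.b)]
By Theorem \ref{main}, Remark \ref{convex} with $\Omega=\{s>\gamma,\ |\gamma|<\gamma_+\}$, and duality, it suffices to show $\|A^{iy}\|_{1,0,2}\gtrsim|y|$. We use a positive commutator with the generator of dilations, as in Mourre's theory \cite{Mour}. The domain need not be dilation invariant, so we cut the generator off at the tip. The resulting error is controlled by averaging over many states.

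Let $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,\infty[$, let $\omega$ be a cut-off function, and let $Z$ be the skew-symmetric part of $\chi(t/\eps)\omega(t)\,t\partial_t$. The coefficients of $Z$ have compact support in $\intb$, and $\|Zv\|_2\lesssim\|v\|_{\calH^{1,0}_2}$ uniformly for small $\eps$. Put $Y=[A,Z]-\mu A$. On $\{t\le\eps\}$ we have $Y=-\mu A$. On $\{\eps\le t\le2\eps\}$, $Y$ is a cone operator of order $\mu$ with uniformly bounded coefficients. On $\{t\ge2\eps\}$ it is $t$ times a fixed cone operator of order $\mu$, by \eqref{fuchs}. With $A_\eps=\eps^\mu A$ and $w_\eps=t+1_{\{t\le2\eps\}}$, estimate \eqref{ell} therefore gives
\begin{equation}\label{error}
 |\skp{Yv}{v}|\lesssim\eps^{-\mu}\|(1+A_\eps)v\|_2\,\|w_\eps v\|_2,\qquad v\in\calD(A).
\end{equation}

Let $u\in\cic(\intb)$ be orthogonal to $\ker A$. Put $u_y=A^{iy}u$ and $v_\lambda=(\lambda+A)^{-1}u_y$. We have $(\log A)u_y=\int_0^\infty((1+\lambda)^{-1}u_y-v_\lambda)\,d\lambda$ and $\int_0^\infty\skp{Av_\lambda}{v_\lambda}\,d\lambda=\|u\|_2^2$. As $Z$ is skew-symmetric, $-2\re\skp{Zu_y}{v_\lambda}=\skp{[A,Z]v_\lambda}{v_\lambda}$. Hence
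\begin{equation}\label{virial}
 i\frac d{dy}\skp{Zu_y}{u_y}=2\re\skp{Zu_y}{(\log A)u_y}=\mu\|u\|_2^2+\int_0^\infty\skp{Yv_\lambda}{v_\lambda}\,d\lambda.
\end{equation}
By \eqref{error} and a change of variables, the last integral is bounded by a constant times
\begin{equation}\label{error2}
 \int_0^\infty\|(1+A_\eps)(\lambda+A_\eps)^{-1}u_y\|_2\,\|w_\eps(\lambda+A_\eps)^{-1}u_y\|_2\,d\lambda.
\end{equation}

For $K\in\nz$ and small $\eps$ choose unit vectors $\varphi_1,\dots,\varphi_K\in\cic(\intb)$ with $|\nabla^j\varphi_l|\lesssim\eps^{-j-d/2}$, where $\varphi_l$ is supported in a ball of radius $c_0\eps$ centered on $\{t=4l\eps\}$. If the constant $c_0$ is small, the supports are disjoint, and \eqref{ell} and Poincar\'e's inequality show that $u^l=A_\eps\varphi_l$ satisfies $\|u^l\|_2\asymp1$. For fixed $k\ge1$,
$$(\lambda+A_\eps)^{-1}u^l_y=(1+A_\eps)^{-k}\,T\,(1+A_\eps)^{k+1}\varphi_l,$$
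where $T=A^{iy}A_\eps(\lambda+A_\eps)^{-1}(1+A_\eps)^{-1}$ has norm at most $(1+\lambda)^{-1}$. The vectors $(1+A_\eps)^{k+1}\varphi_l$ are orthogonal and bounded. All constants here are independent of $K$. In particular, both factors in \eqref{error2} are $\lesssim(1+\lambda)^{-1}$ for $u=u^l$.

For large $k$, Lemma \ref{pointwise} gives
$$|(1+A_\eps)^{-k}f|\lesssim t^{-d/2}(t/\eps)^a\|f\|_2\quad\text{on }\{t\le2\eps\},$$
where we fix $0<a<\min\{1,\gamma_+\}$. So the Hilbert--Schmidt norm of $1_{\{t\le2\eps\}}(1+A_\eps)^{-k}$ is bounded uniformly in $\eps$, and
$$\sum_{l=1}^K\|1_{\{t\le2\eps\}}(\lambda+A_\eps)^{-1}u^l_y\|_2\lesssim\sqrt K\,(1+\lambda)^{-1}.$$
For the other part of $w_\eps$, Theorem \ref{main} in $\calH^{0,-a}_2$ gives
$$\|t(\lambda+A_\eps)^{-1}u^l_y\|_2\lesssim\spk{y}^a\,\big\|t^a\big(\varphi_l-\lambda(\lambda+A_\eps)^{-1}\varphi_l\big)\big\|_2.$$
By Lemma \ref{decay} this tends to zero as $\eps\to0$, for each $\lambda>0$, locally uniformly in $y$.

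We sum \eqref{virial} over $l$, integrate from $0$ to $y$, and use dominated convergence. For each $y$ and all sufficiently small $\eps$ we obtain
$$\sum_{l=1}^K\big|\skp{Zu^l_y}{u^l_y}-\skp{Zu^l}{u^l}\big|\ge(cK-C\sqrt K-1)\,|y|,$$
with $c,C>0$ independent of $K$ and $y$. Fix $K$ so that the bracket is positive. Since $\|u^l\|_{\calH^{1,0}_2}\lesssim K$, the left-hand side is at most $C_K\|A^{iy}\|_{1,0,2}$.
\end{proof}

\begin{remark}
For $0<\theta<\pi$ we have $(e^{i\theta}A)^{iy}=e^{-\theta y}A^{iy}$. So the lower bounds also show that the power of $\spk{y}$ in Theorem \ref{main} cannot be improved when $\theta>0$.
\end{remark}

\section{Example: Imaginary powers of Laplacians}\label{example}
Let $\Delta$ be the Laplace--Beltrami operator of a metric on $\intb$ which near $X$ has the form $dt^2+t^2g(t)$, with $g$ smooth up to $t=0$. We take for $dm$ the Riemannian measure.

\begin{theorem}\label{laplace}
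Let $A$ be a non-negative self-adjoint extension of $c-\Delta$, $c\in\rz$, and let $|\gamma|<\gamma_+$. If $p=2$ or $(\gamma-s)\gamma_p>0$, then
$$\|A^{iy}\|_{s,\gamma,p}\asymp\spk{y}^{\max\{|\gamma-s|,\ |\gamma_p|\}}.$$
\end{theorem}
\begin{proof}
In view of Theorems \ref{main} and \ref{lower} and duality, we only need the lower bound for $p<2$ and $\gamma-s<\gamma_p$. By Remark \ref{convex} it is enough to treat $\gamma=0$, $s=2d$.

Let $e$ be a normalized eigenfunction of the Laplacian of $g(0)$ on $X$, with eigenvalue $-\nu\le-1$. The operator
$$A_0=-\partial_t^2-nt^{-1}\partial_t+\nu t^{-2}$$
is essentially self-adjoint on $\cic(\rz_+)$ in $L_2(\rz_+,t^ndt)$, by Weyl's criterion. Its closure is non-negative and injective. Lemma \ref{limit} applies with $J_\eps v=\omega(t)\eps^{-d/2}v(t/\eps)\,e$, whatever the domain of $A$.

We identify $v$ with the function $t^{d/2}v$ of $\tau=-\log t$, which lies in $L_2(\rz)$. By homogeneity, the unitary operator $t^{2iy}A_0^{iy}$ commutes with dilations. So it is a Fourier multiplier $m_y(D_\tau)$ with $|m_y|=1$. Let $\xi_0\in[0,1]$ be a Lebesgue point of $m_y$ with $|m_y(\xi_0)|=1$, let $0\ne\chi\in\cic(\rz)$, and put
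$$v=e^{i\xi_0\tau}\chi(\tau/R),\qquad v'=e^{2iy\tau}v.$$
Then $R^{-1}|\skp{A_0^{iy}v}{v'}|=R^{-1}|\skp{m_y(D_\tau)v}{v}|\to\|\chi\|_2^2$ as $R\to\infty$. For $R\ge1$, $|y|\ge1$ and small $\eps$,
$$\|J_\eps v\|_{\calH^{s,0}_p}\lesssim R^{1/p},\qquad\|J_\eps v'\|_{\calH^{-s,0}_{p'}}\lesssim|y|^{-s}R^{1/p'},$$
the latter by $s$ integrations by parts in $\tau$. Letting $\eps\to0$ and then $R\to\infty$, we obtain $\|A^{iy}\|_{s,0,p}\gtrsim|y|^s$.
\end{proof}

For the Friedrichs extension of $-\Delta$, the domains of high powers consist of bounded functions and contain the constants. Hence $\gamma_+=d/2$. In particular, in every dimension $d\ge2$,
$$\|A^{iy}\|_{\calL(L_p)}\asymp\spk{y}^{d|1/2-1/p|}\quad(1<p<\infty),\qquad
\|A^{iy}\|_{\calL(\calH^{0,\gamma}_2)}\asymp\spk{y}^{|\gamma|}\quad(|\gamma|<d/2).$$

\section{Application: Spectral multipliers}\label{application}
Let $A$ again be any non-negative self-adjoint extension of an elliptic cone differential operator. For a function $F$ on $\rz_+$, extended by $F(0)=0$, and $\kappa>0$, let $\|F\|_{(\kappa)}$ be the norm of $\tau\mapsto F(e^\tau)$ in the H\"older--Zygmund space $\mathcal C^\kappa(\rz)$. Its finiteness is the Mikhlin condition of order $\kappa$.

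\begin{theorem}\label{mikhlin}
If $|\gamma|<\gamma_+$ and $\kappa>\sigma$, then $\|F(A)\|_{s,\gamma,p}\lesssim\|F\|_{(\kappa)}$.
\end{theorem}
\begin{proof}
Let $\|F\|_{(\kappa)}=1$. A Littlewood--Paley decomposition gives $F(e^\tau)=\sum_{j\ge0}F_j(\tau)$ with $\|F_j^{(l)}\|_\infty\lesssim2^{j(l-\kappa)}$ for each $l$. Put $T_j=F_j(\log A)(1-E_0)$ and $h(\tau)=F_j(\tau)\psi_1(r^\mu e^\tau)$. Then $\|h^{(l)}\|_1\lesssim2^{j(l-\kappa)}$ uniformly in $r$. Hence $|\hat h(y)|\lesssim2^{-j\kappa}(1+2^{-j}|y|)^{-l}$ for every $l$. Since
$$T_j\psi_{k+1}(r^\mu A)=\frac1{2\pi}\int\hat h(y)\,A^{iy}\psi_k(r^\mu A)\,dy,$$
Proposition \ref{propagation} yields, with $M=\mu k$,
$$\|1_UT_j\psi_{k+1}(r^\mu A)1_V\|\lesssim2^{-j\kappa}\,2^j\big(2^jr/\dist(U,V)\big)^M.$$
Also $\|T_j\|\lesssim2^{-j\kappa}$. So Proposition \ref{extrapolation} applies with $N=C2^{-j\kappa}$ and $\alpha=2^{j(1+1/M)}$. The resulting bounds are summable in $j$ if $M$ is large.
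\end{proof}

We finally show that $\sigma$ is the correct order also when $\delta$ and $\gamma_p$ have opposite signs. The reason is that a wave which leaves the tip can refocus at a regular point. Let $\bz$ be the round sphere $S^d$, blown up at a point $o$, and let $A=n^2/4-\Delta$ with domain $H^2(S^d)$. This is an extension as in Section \ref{example}, with $\gamma_+=d/2$.

\begin{theorem}\label{sphere}
For this operator let $s\in\rz$, $1<p<\infty$ and $|\gamma|<d/2$.
\begin{itemize}
\item[a)] The estimate of Theorem \ref{mikhlin} fails for every $0<\kappa<\sigma$.
\item[b)] If $\delta\gamma_p<0$ and $0\le\kappa<\sigma-\frac12$, then $\|A^{iy}\|_{s,\gamma,p}$ is not $O(\spk{y}^\kappa)$.
\end{itemize}
\end{theorem}
If $\delta\gamma_p<0$, then $\sigma=|\delta|+|\gamma_p|$. So by b) the formula of Theorem \ref{laplace} is false when $\delta\gamma_p<0$ and both $|\delta|$ and $|\gamma_p|$ exceed $\frac12$.

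\begin{proof}
For $\delta\gamma_p\ge0$, part a) follows from Theorems \ref{lower} and \ref{laplace}, because $\|\lambda^{iy}\|_{(\kappa)}\lesssim\spk{y}^\kappa$. Let $\delta\gamma_p<0$, so that $\sigma=|\gamma_p-\delta|$.

The operator $\sqrt A$ has the eigenvalue $l+n/2$ on the spherical harmonics of degree $l$. Thus $J=\exp(i\pi(\sqrt A-n/2))$ is composition with the antipodal map. For $K\ge1$ and a fixed integer $k>\sigma+1$ put
$$F_K(\lambda)=e^{i\pi(\sqrt\lambda-n/2)}\,\psi_k(\lambda/K^2).$$
By differentiation and interpolation, the function $F_K(e^\tau)$ has norm $O(K^\kappa)$ in both $\mathcal C^\kappa(\rz)$ and $H^\kappa(\rz)$, for $0<\kappa\le\sigma$.

Fix $0\ne w\in\cic(\rz^d\setminus\{0\})$ and an integer $L\ge1+|s|$. In normal coordinates at $o$ let $u_K=(K^{-2}A)^L\big(K^{d/2}w(K\,\cdot)\big)$. For large $K$ we have $\|u_K\|_2\asymp1$ and $\|(K^{-2}A)^{\pm1}u_K\|_2\lesssim1$. Hence a fixed proportion of the spectral measure of $u_K$ for $K^{-2}A$ lies in a fixed compact subset of $\rz_+$. It follows that
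$$\skp{F_K(A)u_K}{Ju_K}=\skp{F_K(A)Ju_K}{u_K}=\skp{\psi_k(K^{-2}A)u_K}{u_K}\gtrsim1.$$
The function $u_K$ is supported where $t\asymp1/K$, and $Ju_K$ where $t\asymp1$. By scaling,
$$\|u_K\|_{\calH^{s,\gamma}_p}\lesssim K^\gamma,\qquad\|Ju_K\|_{\calH^{s,\gamma}_p}\lesssim K^{s+\gamma_p}.$$
For $s<0$ the second estimate uses the factor $(K^{-2}A)^L$. The same estimates hold for the parameters $(-s,-\gamma,p')$. The two pairings therefore give $\|F_K(A)\|_{s,\gamma,p}\gtrsim K^{\pm(\gamma_p-\delta)}$, that is,
$$\|F_K(A)\|_{s,\gamma,p}\gtrsim K^\sigma.$$
This proves a).

Suppose that $\|A^{iy}\|_{s,\gamma,p}\lesssim\spk{y}^\kappa$, and choose $\kappa+\frac12<\kappa'<\sigma$. Fourier inversion in $\tau$ and the Cauchy--Schwarz inequality give
$$\|F_K(A)\|_{s,\gamma,p}\lesssim\|F_K(e^\tau)\|_{H^{\kappa'}(\rz)}\lesssim K^{\kappa'},$$
a contradiction. This proves b).
\end{proof}

\section{Notation}\label{notation}
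We write $f\lesssim g$ if $f\le Cg$ with a constant that may depend on $A$, $s$, $\gamma$, $p$ and fixed auxiliary integers, but not on $y$, $r$, or the sets and functions involved. The relation $f\asymp g$ means $f\lesssim g\lesssim f$. The norm of $L_p=L_p(\intb,dm)$ is $\|\cdot\|_p$, and $\skp{\cdot}{\cdot}$ is the scalar product of $L_2$. For $1<p<\infty$ the Hardy--Littlewood maximal operator satisfies the Fefferman--Stein inequality \cite{GLY}
\begin{equation}\label{fs}
 \Big\|\Big(\sum_i(\calM f_i)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p.
\end{equation}

In the variable $-\log t$, the interior of $\bz$ is a manifold with a cylindrical end. Choose an atlas of bounded overlap which on the end is invariant under integer translations, and a subordinate partition of unity $\{\zeta_\nu\}$ with the same property. On the $\nu$-th chart, $t\asymp t_\nu$ for a dyadic number $t_\nu\le1$. The norm of $\calH^{s,\gamma}_p$ is
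$$\|u\|_{\calH^{s,\gamma}_p}=\Big(\sum_\nu t_\nu^{p(d/2-\gamma)}\|\zeta_\nu u\|^p_{H^s_p(\rz^d)}\Big)^{1/p}.$$
This is equivalent to the usual definition in \cite{CSS}, and $\calH^{0,\gamma}_p=t^{\gamma-\gamma_p}L_p$. The space $\cic(\intb)$ is dense in $\calH^{s,\gamma}_p$ and in $\calH^{s,\gamma}_p\cap L_2$. The dual space is $\calH^{-s,-\gamma}_{p'}$. For fixed $p$, complex interpolation is affine in $(s,\gamma)$.

Given an integer $L>|s|$, expand each $\zeta_\nu u$ in compactly supported Daubechies wavelets of class $\mathcal C^L$, normalized in $L_\infty$. Except at the coarsest level, their moments of order less than $L$ vanish. We take the coordinate domains so large, compared with the supports of the $\zeta_\nu$, that they contain the supports of all wavelets which occur. For $u\in\cic(\intb)$ this gives an expansion $u=\sum c_Qa_Q$ that converges in $L_2$. The index $Q$ stands for a dyadic cube of side $2^{-l}$, $l\ge0$, in the $\nu$-th chart, together with a wavelet type and a component of the bundle. We put $t_Q=t_\nu$ and $\ell_Q=2^{-l}t_\nu$.

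The function $a_Q$ is supported in a fixed dilate $Q^*$ of $Q$, and $|\nabla^ja_Q|\lesssim\ell_Q^{-j}$ for $j\le L$. By Taylor's formula,
\begin{equation}\label{moments}
 |\skp{a_Q}{h}|\lesssim\ell_Q^d\,(\ell_Q/\rho)^L\sup_{Q^*}\sum_{j\le L}\rho^j|\nabla^jh|,\qquad\ell_Q\le\rho\le t_Q.
\end{equation}
The wavelet characterization of $H^s_p(\rz^d)=F^s_{p,2}(\rz^d)$, see \cite[Theorem 1.64]{Trie}, and the bounded overlap of the charts give
\begin{equation}\label{wavelet}
 \Big\|\Big(\sum_Q|c_Q|^2\,\ell_Q^{-2s}\,t_Q^{2(\gamma_p-\gamma+s)}\,1_Q\Big)^{1/2}\Big\|_p\lesssim\|u\|_{\calH^{s,\gamma}_p}.
\end{equation}

\end{document}
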